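# THE CRITICAL FORCE OF AN INTERFACE AMONG HEAVY-TAILED OBSTACLES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to factors depending only on the dimension, the force needed to drive a lattice elastic interface through independent obstacles whose strength $X\ge0$ has an arbitrary distribution. In particular, the critical force of the lattice quenched Edwards–Wilkinson model is finite if and only if $\int_0^\infty\sqrt{t\,\mathrm P\{X>t\}}\,dt<\infty$ in dimension $1$, $\mathrm EX^2\log_+X<\infty$ in dimension $2$, and $\mathrm EX^2<\infty$ in higher dimensions.

**Keywords:** quenched Edwards–Wilkinson model, depinning, infinite pinning, heavy tails, Poisson process, Friedel's law.

## 1. Introduction

This paper identifies the media of independent obstacles which stop a lattice elastic interface however hard it is pushed. For all the other ones, it estimates the force at which the interface breaks free.

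The model is a lattice form of the quenched Edwards–Wilkinson equation
$$\partial_tu=\Delta u-f(x,u)+F .$$
Here $u$ is the height of the interface, $F$ is a driving force, and the random field $f$ is the resistance of the medium. In applications it describes dislocations and domain walls, and the critical value of $F$ is a yield stress or a coercive field. Its mathematical difficulty is that the interface selects the obstacles on which it rests, and that the failure of one of them may start an avalanche of any size.

Our contribution has three parts. The first is a necessary and sufficient condition for the critical force to be finite, in every dimension. The second is a single formula giving this force, up to constants, for all distributions of the obstacles. The third is a way of treating obstacles of different strengths one class at a time, with no loss in passing from one class to the next.

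Pinning at small forces was proved by Dirr, Dondl and Scheutzow (2011). Depinning at large forces is delicate once the obstacles are unbounded. Coville, Dirr and Luckhaus (2010) and Dondl and Scheutzow (2012) treated one-dimensional models with exponential tails. Dondl and Scheutzow (2017) treated the lattice model in every dimension, assuming an exponential moment; see also Bodineau and Teixeira (2015).

In the opposite direction, Dondl, Jesenko and Scheutzow (2021) showed that the one-dimensional lattice interface is pinned by any integer force less than $\mathrm E\sup_{k\ge0}(X_k-k)$, the $X_k$ being independent copies of the strength $X$. This expectation is infinite exactly when $\mathrm EX^2$ is. Their 2022 paper is devoted to this phenomenon, called infinite pinning, and also gives a sufficient condition for it in a continuum model. To our knowledge, the range between an infinite second moment and a finite exponential moment has remained open. We will see that the second moment is the right criterion from dimension $3$ on, and not in dimensions $1$ and $2$.

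The size of the critical force is an older question in metallurgy. For a line among point obstacles of strength $w$ and small density $p$, Friedel (1964) predicted the order $w^{3/2}p^{1/2}$. This was examined numerically by Foreman and Makin (1966), and through a branching process by Hanson and Morris (1975). Courte, Dondl and Ortiz (2022) proved a square root law in the density for a model driven by curvature. For mixtures of obstacles, both linear and quadratic addition rules are in use (Kocks, Argon and Ashby, 1975). Our formula contains Friedel's law, and shows that the linear rule gives the right order across dyadic classes of strength.

Several of our tools have a history. Invariance of the medium under shears is the statistical tilt symmetry of the physics literature (Schulz, Villain, Brézin and Orland, 1988; Narayan and Fisher, 1993). Monotonicity in the form we use goes back to Middleton (1992). Fyodorov, Le Doussal, Rosso and Texier (2018) bounded a depinning threshold by counting equilibria with a determinant, for a line in a Gaussian potential. Building a global obstruction by Lipschitz percolation is the method of Dirr, Dondl and Scheutzow (2011).

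We leave aside the velocity of the moving interface, as well as geometric evolutions, for which we refer to Fischer and Ingmanns (2026).

Below, $c$ and $C$ are positive constants which depend only on the dimension and may differ from line to line. We write $a\asymp b$ for $cb\le a\le Cb$, infinite values being allowed.

## 2. Main result

For a function $v$ on $\mathbb Z^d$, set $\Delta v(x)=\sum_{|z-x|=1}\bigl(v(z)-v(x)\bigr)$. Let $X$ be a nonnegative random variable, and let $f(x,j)$, for $(x,j)\in\mathbb Z^d\times\mathbb Z$, be independent copies of $X$. A *barrier* for the force $F$ is a function $v:\mathbb Z^d\to\{0,1,2,\dots\}$ such that
$$\Delta v(x)+F\le f\bigl(x,v(x)\bigr)\qquad\text{for all }x. \tag{2.1}$$
The existence of a barrier is a translation invariant event, so it has probability $0$ or $1$. The critical force $F_c(X)$ is the supremum of the $F\ge0$ for which a barrier exists almost surely.

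This is the threshold of the natural dynamics. Start from height $0$, and let each site move up by one unit, at rate $1$, whenever (2.1) fails there. The interface cannot cross a barrier. Conversely, if one site stays bounded, then so do its neighbors, hence so do all sites, and the limit is a barrier. Thus every site stays bounded if $F<F_c$, and every site goes to infinity if $F>F_c$.

Define $\psi_d(0)=0$, $\psi_d(\kappa)=1$ for $\kappa\ge1$, and, for $0<\kappa<1$,
$$\psi_1(\kappa)=\sqrt\kappa,\qquad\psi_2(\kappa)=\kappa\log(e/\kappa),\qquad\psi_d(\kappa)=\kappa\quad(d\ge3).$$
These functions are nondecreasing and concave, hence subadditive. The relevant functional of the distribution is
$$I_d(X)=\int_0^\infty\psi_d\bigl(t\,\mathrm P\{X>t\}\bigr)\,dt .$$
The next proposition, proved in section 4, translates its finiteness into familiar terms.

**Proposition 2.1.** *The integral $I_d(X)$ is finite if and only if*

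*(i) $\int_0^\infty\sqrt{t\,\mathrm P\{X>t\}}\,dt<\infty$, when $d=1$;*

*(ii) $\mathrm EX^2\log_+X<\infty$, when $d=2$;*

*(iii) $\mathrm EX^2<\infty$, when $d\ge3$.*

We can now state the main theorem.

**Theorem 2.2.** *For every $d\ge1$ and every nonnegative $X$,*
$$1+F_c(X)\asymp1+I_d(X).$$
*In particular, the critical force is finite if and only if the condition of Proposition 2.1 holds.*

The additive constants come from the heights being integers, and they disappear for point obstacles. Let $\nu$ be a measure on $(0,\infty)$ such that $\bar\nu(t)=\nu\bigl((t,\infty)\bigr)$ is finite for all positive $t$. Consider a Poisson process on $\mathbb Z^d\times\mathbb R\times(0,\infty)$ whose intensity is the product of the counting measure, the Lebesgue measure and $\nu$. Set $f(x,y)=w$ if $(x,y,w)$ is one of its points, and $f(x,y)=0$ if there is no such $w$. A barrier is now a function $v:\mathbb Z^d\to[0,\infty)$ satisfying (2.1), and we write $F_c(\nu)$ for the critical force.

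**Theorem 2.3.** *For every $d\ge1$ and every such $\nu$,*
$$F_c(\nu)\asymp\int_0^\infty\psi_d\bigl(t\,\bar\nu(t)\bigr)\,dt .$$

**Example.** Suppose that $\mathrm P\{X>t\}$ is of order $t^{-\alpha}(\log t)^{-\beta}$. The critical force is finite exactly in the following cases:

| dimension | condition |
|---|---|
| $d=1$ | $\alpha>3$, or $\alpha=3$ and $\beta>2$ |
| $d=2$ | $\alpha>2$, or $\alpha=2$ and $\beta>2$ |
| $d\ge3$ | $\alpha>2$, or $\alpha=2$ and $\beta>1$ |

So a line may be pinned at every force even though $\mathrm EX^3$ is finite.

Next, take point obstacles of a single strength $w$ and density $p$, with $pw\le1$. The critical force is of order $w^{3/2}p^{1/2}$ if $d=1$, which is Friedel's law. It is of order $w^2p\log(e/pw)$ if $d=2$, and $w^2p$ if $d\ge3$.

Finally, take $d=1$ and $\nu=\sum_{1\le k\le n}8^{-k}\delta_{2^k}$. Each class alone has a critical force of order $1$. Together they have a critical force of order $n$, where the quadratic rule would give $\sqrt n$.

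## 3. Proof of Theorems 2.2 and 2.3

Until section 3.5 we work with point obstacles. We call $f$ the medium, and $f(x,\cdot)$ the column at $x$. Events asserting the existence of a function subject to inequalities are projections of Borel sets. They are therefore measurable after completion, and we will not return to this point.

We use repeatedly that, for any deterministic $h:\mathbb Z^d\to\mathbb R$, the sheared medium
$$f^h(x,y)=f\bigl(x,y+h(x)\bigr)\quad\text{has the same distribution as }f. \tag{3.1}$$

Let $D$ be a finite set, $\Delta_D$ the Laplacian with zero values off $D$, and $G_D=(-\Delta_D)^{-1}$. Put $q_D=G_D1$, extended by $0$ off $D$. When $D=\{1,\dots,L\}^d$, the maximum principle gives
$$q_D(x)\le x_i(L+1-x_i)/2\qquad\text{for each }i. \tag{3.2}$$
A *supersolution on $D$* for the force $F$ is a real function which takes prescribed values off $D$ and satisfies (2.1) on $D$. Unless we say otherwise, both the force and the prescribed values are $0$.

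The pointwise infimum $v$ of a family of supersolutions which is bounded below is a supersolution. Indeed, fix $x$ and choose members $v_n$ with $v_n(x)\to v(x)$. Since $f(x,\cdot)$ is upper semicontinuous,
$$\Delta v(x)\le\liminf\Delta v_n(x)\le\limsup f\bigl(x,v_n(x)\bigr)-F\le f\bigl(x,v(x)\bigr)-F .$$
The same holds for barriers.

Suppose that $f\le W$. With zero boundary values, $Fq_D$ is a supersolution for the force $F$, and all of them are at least $(F-W)q_D$. Other boundary values are handled by adding their harmonic extension. Hence there is a least supersolution $u$. It increases with the boundary values and decreases when $f$ increases. For the force $0$ it satisfies
$$\Delta u\ge0\quad\text{on }D, \tag{3.3}$$
since $u$ could be lowered slightly at any site where $\Delta u<0$. We think of $\Delta u(x)$ as the force exerted by the obstacle at $x$.

An obstacle has *level* $k\in\mathbb Z$ if its strength is in $[2^k,2^{k+1})$. Set
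$$\nu_k=\nu\bigl([2^k,2^{k+1})\bigr),\qquad\kappa_k=2^k\nu_k,\qquad J=\sum_k2^k\psi_d(\kappa_k).$$
On $[2^{k-1},2^k)$ we have $t\bar\nu(t)\ge\kappa_k/2$, and on $[2^k,2^{k+1})$ we have $t\bar\nu(t)\le2\sum_{i\ge k}\kappa_i$. By concavity and subadditivity,
$$J/4\le\int_0^\infty\psi_d\bigl(t\bar\nu(t)\bigr)\,dt\le4J. \tag{3.4}$$
So Theorem 2.3 amounts to $F_c(\nu)\asymp J$. We may assume that $J$ is positive, for a medium without obstacles is dominated by media with arbitrarily small $J$.

The proof has four steps. The first gives the upper bound in all dimensions, by adding the levels in increasing order and integrating over the heights of the strongest obstacles in use. The second gives the lower bound in dimension $1$, by a construction in which each level leads to a ruin problem. The third shows that in dimension at least $2$ the obstacles in a large cube exert a mean force of order at least $J$. The fourth turns this mean into a barrier. We then return to integer heights.

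### 3.1. Step 1

**Proposition 3.1.1.** *For every $d$, $F_c(\nu)\le CJ$.*

We may assume that $J$ is finite. Let $k_0=\lfloor\log_2J\rfloor$. Then $\kappa_k<1$ for $k>k_0$, since $\kappa_k\ge1$ implies $2^k\le J$. Delete the obstacles of level at most $k_0$, and raise the strength of each remaining obstacle of level $k$ to $w_k=2^{k+1}$. A barrier for $F$ in the original medium is a barrier for $F-w_{k_0}$ in the new one, and $w_{k_0}\le2J$. It is thus enough to consider the new medium.

Let $u$ be the least supersolution on $D$ when only the levels up to $k$ are kept, and set
$$T_k(D)=\sum_{x\in D}\Delta u(x).$$
Let $\beta(x)$ be the number of neighbors of $x$ outside $D$. Any $v$ vanishing off $D$ satisfies
$$\sum_D\Delta v=-\sum_D\beta v .$$
So $T_k(D)$ is the largest value of this sum over all supersolutions. It is nonnegative and nondecreasing in $k$. Finally, put
$$\Psi(\kappa)=\int_0^\kappa(t-\Delta)^{-1}(0,0)\,dt,\qquad F_k=\sum_{k_0<i\le k}w_i\Psi(e\nu_iw_i).$$

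**Lemma 3.1.2.** *For every $k\ge k_0$ and every finite $D$,*
$$\mathrm E\exp\bigl(T_k(D)/w_k\bigr)\le\exp\bigl(F_k|D|/w_k\bigr).$$

**Proof.** We argue by induction on $k$, for all $D$ at once. The case $k=k_0$ is clear since $T_{k_0}=0$. Write $w=w_k$. The induction hypothesis and Jensen's inequality give
$$\mathrm E\exp\bigl(T_{k-1}(D')/w\bigr)\le\exp\bigl(F_{k-1}|D|/w\bigr)\qquad\text{for }D'\subset D. \tag{3.1.1}$$

For $A\subset D$ and $y\in\mathbb R^A$, let $V^y$ be the least supersolution on $D\setminus A$ for the levels less than $k$, with values $y$ on $A$ and $0$ off $D$.

Take for $A$ the set of sites where $u$ rests on an obstacle of level $k$, and for $y$ the restriction of $u$ to $A$. Then $V^y\le u$, with equality on $A$, so $\Delta V^y\le\Delta u\le w$ on $A$. Hence $V^y$ is a supersolution on $D$ for the levels up to $k$, and $V^y=u$. Moreover $\Delta V^y\ge0$ on $A$, by (3.3).

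We bound $e^{T_k(D)/w}$ by a sum over all sets $A$ and all choices of one obstacle of level $k$ in each column of $A$. These obstacles form independent Poisson processes, independent of the lower levels. Therefore
$$\mathrm Ee^{T_k(D)/w}\le\sum_{A\subset D}\nu_k^{|A|}\int_{\mathbb R^A}\mathrm E\Bigl(e^{\sum_D\Delta V^y/w}\,\mathbf 1\{0\le\Delta V^y\le w\text{ on }A\}\Bigr)dy. \tag{3.1.2}$$

Let $h_y$ equal $y$ on $A$, vanish off $D$, and be harmonic on $D\setminus A$. Write $G^A$ for the $A\times A$ submatrix of $G_D$. Since $h_y=G_D(-\Delta h_y)$ on $D$, we have $\Delta h_y=-(G^A)^{-1}y$ on $A$.

The function $V^y-h_y$ is the least supersolution on $D\setminus A$, with zero boundary values, in the medium sheared by $h_y$. By (3.1), it has the distribution of $V^0$. So for each fixed $y$, the expectation in (3.1.2) equals
$$\mathrm E\Bigl(e^{T_{k-1}(D\setminus A)/w}\prod_{x\in A}e^{t_x/w}\,\mathbf 1\{0\le t_x\le w\}\Bigr),\qquad t=(\Delta V^0)|_A-(G^A)^{-1}y .$$
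We now integrate in $y$ under the expectation. The change of variables from $y$ to $t$ has Jacobian $\det G^A$, and each $t_x$ contributes at most $ew$. With $\kappa=e\nu_kw$, inequality (3.1.1) yields
$$\mathrm Ee^{T_k(D)/w}\le e^{F_{k-1}|D|/w}\sum_{A\subset D}\kappa^{|A|}\det G^A=e^{F_{k-1}|D|/w}\det(\mathrm{Id}+\kappa G_D).$$
Green functions increase with the domain, so
$$\log\det(\mathrm{Id}+\kappa G_D)=\int_0^\kappa\operatorname{Tr}(t-\Delta_D)^{-1}dt\le|D|\,\Psi(\kappa).$$
This completes the induction. ∎

**Proof of Proposition 3.1.1.** Fourier inversion gives
$$(t-\Delta)^{-1}(0,0)\le C\int_{[-\pi,\pi]^d}\frac{d\xi}{t+|\xi|^2}.$$
For $t\le2e$, this is at most $Ct^{-1/2}$, $C\log(e+1/t)$ or $C$, according as $d=1$, $d=2$ or $d\ge3$. Thus $\Psi(2e\kappa)\le C\psi_d(\kappa)$ for $\kappa\le1$, and $\sup_kF_k\le CJ$. By Lemma 3.1.2, Jensen's inequality and monotone convergence,
$$\mathrm E\sup_kT_k(D)\le CJ|D|. \tag{3.1.3}$$

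Suppose that barriers exist for some positive $F$, and let $v$ be the least one. It is a stationary random field with finite values. Take $D=\{1,\dots,L\}^d$, and let $v_D$ be $\min(v,Fq_D)$ on $D$ and $0$ elsewhere. Since $v\ge0$, this is a supersolution on $D$ for the force $F$. So $v_D-Fq_D$ is a supersolution for the force $0$ in the medium sheared by $Fq_D$, and it uses finitely many levels. Furthermore,
$$\sum_D\Delta(v_D-Fq_D)=F|D|-\sum_D\beta v_D .$$
We have $\sum_D\beta=2dL^{d-1}$, and $q_D\le L$ wherever $\beta>0$, by (3.2). Applying (3.1.3) to the sheared medium, we obtain
$$F-\frac{2d}L\,\mathrm E\min\bigl(v(0),FL\bigr)\le CJ .$$
The second term tends to $0$ as $L\to\infty$, by dominated convergence. ∎

### 3.2. Step 2

In this step $d=1$.

**Proposition 3.2.1.** *If $d=1$ and there are finitely many levels, then $F_c(\nu)\ge J/540$.*

For $0\le F\le w$, say that a medium has property $\mathcal H(F,w)$ if the following holds for every $t\ge0$. With probability at least $1-e^{1-t}$, there is a function $v:\{0,1,\dots\}\to[0,\infty)$ with $v(0)=0$ and $v(1)\le tw$ which satisfies (2.1) at every $x\ge1$. The property is preserved when $F$ decreases or $w$ increases. The empty medium has property $\mathcal H(0,w)$ for all $w$.

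**Lemma 3.2.2.** *Let $f_0$ be a medium of point obstacles with property $\mathcal H(F,w/64)$. Add independent obstacles of strength at least $w$, with density $p>0$ in each column. The resulting medium $f$ has property $\mathcal H\bigl(F+w\psi_1(pw)/90,\,w\bigr)$.*

**Proof.** Consider two points $(x,y)$ and $(x',y')$ with $x<x'$, and the affine function $h$ through them. A *$\tau$-bridge* between them is a function $v\ge h$ on $\{x,\dots,x'\}$ such that

- $v=h$ at $x$ and $x'$;
- $v\le h+\tau$ at $x+1$ and $x'-1$;
- (2.1) holds for $f_0$ and $F$ strictly between $x$ and $x'$.

Its existence depends only on the columns of $f_0$ strictly between $x$ and $x'$. Apply the hypothesis to $f_0^h$, once to the right from $x$ and once to the left from $x'$. Adding $h$ to the minimum of the two functions so obtained gives a bridge. Hence a $\tau$-bridge exists with probability at least $1-2e^{1-64\tau/w}$.

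Put
$$\delta=w/10,\qquad\ell=\bigl\lceil8/\sqrt{pw}\,\bigr\rceil,\qquad a=\delta/\ell .$$
Then $a\ge w\psi_1(pw)/90$, $F\le\delta$ and $F+a\le w$. We construct points $P_i=(x_i,y_i)$ and slopes $\sigma_i$, starting from $P_0=(0,0)$ and $\sigma_0=tw$.

Given $P_i$ and $\sigma_i$, consider for $n\ge1$ the window
$$\Bigl\{(x,y):\ n\ell\le x-x_i<(n+1)\ell,\quad\sigma_i-(n+1)\delta<\frac{y-y_i}{x-x_i}\le\sigma_i-n\delta\Bigr\}.$$
Order the new obstacles in it by column, then by height. Trial $n$ succeeds if there is at least one of them, and if there is an $n\delta$-bridge from $P_i$ to the first one. Let $N_i$ be the first successful trial, $P_{i+1}$ the corresponding obstacle, and $\gamma_i$ the slope of the segment $P_iP_{i+1}$. Set
$$\sigma_{i+1}=\gamma_i-N_i\delta+9\delta .$$

The $x_i$ are stopping times for the filtration generated by the columns. The $n$-th window has measure at least $n\ell^2\delta$, and $p\ell^2\delta\ge6.4$. So, conditionally on the columns up to $x_i$, the probability that $N_i>n$ is at most
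$$e^{-6.4n}+2e^{1-6.4n}\le7e^{-6.4n}.$$
The conditional expectation of $e^{(3N_i-7)/10}$ is therefore at most $e^{-0.4}\bigl(1+7\sum_{n\ge1}e^{-6.1n}\bigr)$, which is less than $1$. By the maximal inequality for nonnegative supermartingales, with probability at least $1-e^{1-t}$,
$$\sum_{0\le j\le i}(3N_j-7)\le10t-8\qquad\text{for all }i. \tag{3.2.1}$$

Let $v$ be the concatenation of the bridges. It leaves $P_i$ with slope at most $\gamma_i+N_i\delta\le\sigma_i$, and reaches $P_{i+1}$ with slope at least $\gamma_i-N_i\delta$. Thus $v(1)\le tw$ and
$$\Delta v(x_{i+1})+F\le9\delta+F\le w .$$
So $v$ satisfies (2.1) for $f$ and $F$ at every $x\ge1$.

Next, $\gamma_i>\sigma_i-(N_i+1)\delta$, so that $\sigma_{i+1}\ge\sigma_i+(8-2N_i)\delta$. Also $a(x_{i+1}-x_i)\le(N_i+1)\delta$. Summing these inequalities and using $N_i\ge1$,
$$\gamma_i-ax_{i+1}\ge tw-8\delta-\delta\sum_{0\le j\le i}(3N_j-7).$$
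Under (3.2.1) the right hand side is nonnegative for all $i$. The polygon through the $P_i$, and therefore $v$, then lies above $g(x)=ax(x+1)/2$. Since $\Delta g=a$, the function $v-g$ has the properties required by $\mathcal H(F+a,w)$ in the medium $f^g$. We conclude by (3.1). ∎

**Proof of Proposition 3.2.1.** Some residue class of $k$ modulo $6$ carries at least one sixth of the sum $J$. Adding its levels in increasing order and applying Lemma 3.2.2, we obtain property $\mathcal H(F,w)$ with $F=J/540$ and some $w$.

Let $\eta\in(0,F)$ and
$$h(x)=\eta|x|(|x|-1)/2-(3w+F)|x|+M,$$
with $M$ so large that $h\ge0$. Apply $\mathcal H(F,w)$ to $f^h$ on both half-lines, with $t=3$. With probability at least $1-2e^{-2}$ we obtain $z\ge0$ on $\mathbb Z$, with $z(0)=0$ and $z(\pm1)\le3w$, satisfying (2.1) for $f^h$ off the origin.

Set $v=h+z$. Off the origin $\Delta h=\eta$, and at the origin $\Delta v\le-2F$. So $v$ is a barrier for $F-\eta$. Since $\eta$ is arbitrary, the zero-one law gives the result. ∎

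### 3.3. Step 3

In this step and the next, $d\ge2$ and there are finitely many levels. Let $W$ be an upper bound for the strengths. For an integer $n$, set
$$D=\{1,\dots,4n-1\}^d,\qquad D'=\{n+1,\dots,3n\}^d,\qquad\varphi(x)=\prod_{i\le d}\sin\frac{\pi x_i}{4n}.$$
Let $u$ be the least supersolution on $D$, and put
$$s=\Delta u,\qquad Z=\frac1{|D|}\sum_D\varphi s .$$
Then $0\le Z\le W$. Since $\varphi$ is the principal eigenfunction of $\Delta_D$, the variable $Z$ is a negative multiple of $\sum_D\varphi u$. In particular, it increases when obstacles are added.

**Proposition 3.3.1.** *For all $n$ large enough, $\mathrm EZ\ge cJ$.*

For $x\in D$ and $t\ge0$, let $U^{x,t}$ be the least supersolution on $D$ when the column at $x$ is replaced by the constant function $t$. It does not depend on that column. The function $U^{x,t}+tG_D(\cdot,x)$ is the least supersolution for an empty column at $x$, in the medium sheared by $-tG_D(\cdot,x)$. Hence, as random functions on $D$,
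$$\Delta U^{x,t}\ \overset{\rm d}=\ \Delta U^{x,0}+t\mathbf 1_{\{x\}}. \tag{3.3.1}$$

By monotonicity, it suffices to prove the proposition after removing obstacles. For the rest of this step only, we erase each column with probability $1/2$, independently. The columns remain independent, and (3.1) and (3.3.1) still hold. When the column at $x$ is erased, $u=U^{x,0}$. Thus
$$\mathrm E\,\Delta U^{x,t}(z)=\mathrm E\,\Delta U^{x,0}(z)\le2\,\mathrm Es(z)\qquad\text{for }z\in D\setminus\{x\}. \tag{3.3.2}$$

Let $B\subset D$ be the cube with center $x$ and side $2r+1$, where $r\ge0$. Put $K=G_B(x,\cdot)$ and $g_r=K(x)$. For $w=2^k$, define
$$R_x=\sum_{z\in B\setminus\{x\}}K(z)\,\Delta U^{x,w/4}(z).$$

**Lemma 3.3.2.** *We have*
$$\mathrm P\{s(x)>w/4\}\ge c\,\min(1,\kappa_kg_r)\,\mathrm P\{R_x\le g_rw/4\}.$$

**Proof.** For real $y$, let $V^y$ be the least supersolution on $D\setminus\{x\}$ with value $y$ at $x$, and let $\rho(y)=\Delta V^y(x)$. The function $V^y$ is nondecreasing in $y$ and does not depend on the column at $x$.

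Write $U=U^{x,w/4}$ and $y_0=U(x)$. As in the proof of Lemma 3.1.2, minimality gives $U=V^{y_0}$ and $u=V^{u(x)}$. It also gives
$$\rho(y_0)\le w/4,\qquad\rho(y)>w/4\quad\text{for all }y<y_0. \tag{3.3.3}$$

Let $\mathsf Av$ be the average of $v$ under the exit distribution from $B$ of the simple random walk started at $x$. For every $v$,
$$\sum_BK\Delta v=\mathsf Av-v(x).$$
For $y<y_0$, this identity, (3.3) and the inequality $V^y\le U$ yield
$$g_r\rho(y)\le\mathsf AV^y-y\le\mathsf AU-y=(y_0-y)+g_r\rho(y_0)+R_x .$$
Suppose that $R_x\le g_rw/4$. Then $\rho\le w$ on the whole interval $[y_0-g_rw/2,\,y_0)$.

If the column at $x$ has an obstacle of level $k$ at a height $y$ in this interval, then $V^y$ is a supersolution on $D$. Hence $u(x)\le y<y_0$, and (3.3.3) gives $s(x)=\rho\bigl(u(x)\bigr)>w/4$. The interval and $R_x$ are determined by the other columns. Conditionally on these, such an obstacle exists with probability $(1-e^{-\kappa_kg_r/2})/2$. ∎

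**Proof of Proposition 3.3.1.** Let $m=|D'|^{-1}\sum_{D'}\mathrm Es$. Since $\varphi\ge2^{-d/2}$ on $D'$, it is enough to show that $m\ge cJ$. We may assume that $m\le J$. We use the inequality
$$\mathrm Es(x)\ge\sum_k2^{k-3}\,\mathrm P\{s(x)>2^{k-2}\}. \tag{3.3.4}$$

If $d\ge3$, take $r=0$. Then $R_x=0$ and $g_0=1/(2d)$. The result follows from Lemma 3.3.2 and (3.3.4).

If $d=2$, take for the level $k$ the radius $r=\lfloor(w/256J)^{1/2}\rfloor$, where $w=2^k$. We have $g_r\ge1/4$ and $g_r\ge c\log(2+r)$; see Lawler and Limic (2010, chapter 4). Hence
$$g_r\ge c\lambda_k,\qquad\text{where }\lambda_k=\log(e+2^k/J).$$
Let $D_r$ be the set of $x$ whose cube $B$ is contained in $D'$. For $n$ large, $|D_r|\ge3|D'|/4$ for each of the finitely many levels.

By (3.2), $\sum_BK\le(r+1)^2/2$. If $r\ge1$, Markov's inequality and (3.3.2) give
$$\sum_{x\in D_r}\mathrm P\{R_x>g_rw/4\}\le\frac{16(r+1)^2}w\,m|D'|\le\frac{|D'|}4 .$$
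If $r=0$, this sum vanishes. Lemma 3.3.2 and (3.3.4) now yield
$$m\ge c\sum_k2^k\min(1,\kappa_k\lambda_k). \tag{3.3.5}$$

It remains to compare this sum with $J=\sum_k2^k\psi_2(\kappa_k)$. The levels with $2^k\le J/8$ contribute at most $J/4$ to $J$. Among the others, consider those with $\kappa_k<(J/2^{k+4})^4$. Since $\psi_2(\kappa)\le2\sqrt\kappa$, they contribute at most
$$\sum_{2^k>J/8}J^22^{-k-7}\le J/8 .$$
For every remaining level, $\log(e/\kappa_k)\le C\lambda_k$, and so $\psi_2(\kappa_k)\le C\min(1,\kappa_k\lambda_k)$. These levels carry more than half of $J$. Therefore (3.3.5) gives $m\ge cJ$. ∎

### 3.4. Step 4

We restore the erased columns.

**Proposition 3.4.1.** *If $d\ge2$ and there are finitely many levels, then $F_c(\nu)\ge cJ$.*

Let $\varepsilon=cJ$ be such that $\mathrm EZ\ge4\varepsilon$ for $n$ large. We first show that $Z$ is rarely small, using the theorem of Bourgain, Kahn, Kalai, Katznelson and Linial (1992). It concerns an event of probability $\pi$ depending on $N$ independent and identically distributed variables. The influence of a variable is the probability that the other ones do not determine whether the event occurs. The theorem asserts that some variable has influence at least $c\,\pi(1-\pi)(\log N)/N$, with $c$ absolute.

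**Lemma 3.4.2.** *As $n\to\infty$, $\mathrm P\{Z\le\varepsilon\}\to0$.*

**Proof.** Let $Z^{x,t}$ be the value of $Z$ when $U^{x,t}$ is substituted for $u$. Whatever the column at $x$,
$$Z^{x,0}\le Z\le Z^{x,W}.$$
By (3.3.1), $Z^{x,W}$ has the distribution of $Z^{x,0}+\delta_x$, where $\delta_x=W\varphi(x)/|D|$ is at most $\delta=W/|D|$. So the influence of the column at $x$ on the event $\{Z\le\theta\}$ is at most
$$\begin{aligned}\mathrm P\{Z^{x,0}\le\theta\}-\mathrm P\{Z^{x,W}\le\theta\}&=\mathrm P\{Z^{x,W}\le\theta+\delta_x\}-\mathrm P\{Z^{x,0}\le\theta-\delta_x\}\\&\le\mathrm P\{\theta-\delta<Z\le\theta+\delta\}.\end{aligned}$$
The last expression does not depend on $x$, and its integral in $\theta$ is $2\delta$. Hence there is a $\theta\in[\varepsilon,2\varepsilon]$ for which all the influences are at most $2W/(\varepsilon|D|)$.

With $\pi=\mathrm P\{Z\le\theta\}$, the theorem quoted above gives
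$$\pi(1-\pi)\le\frac{CW}{\varepsilon\log|D|}.$$
Since $\mathrm EZ\ge4\varepsilon$ and $Z\le W$, we also have $1-\pi\ge2\varepsilon/W$. Thus $\pi$ tends to $0$. ∎

**Lemma 3.4.3.** *There is a positive $c_0$, depending only on $d$, such that $u\le-c_0n^2Z$ on $D'$.*

**Proof.** Put $N=4n$. The kernel $e^{t\Delta_D}$ is the product over the coordinates of the kernels
$$\frac2N\sum_{1\le j<N}e^{-t\mu_j}\sin\frac{j\pi a}N\,\sin\frac{j\pi b}N,\qquad\mu_j=4\sin^2\frac{j\pi}{2N}.$$
We have $\mu_1\le\pi^2/N^2$, $\mu_j\ge4j^2/N^2$ and $|\sin j\alpha|\le j|\sin\alpha|$. So for $N^2\le t\le2N^2$, the terms with $j\ge2$ add up, in absolute value, to less than half of the first one. Integrating over this range of $t$,
$$G_D(z,x)\ge cn^{2-d}\varphi(z)\varphi(x).$$
The lemma follows, since $u=-G_Ds$, $s\ge0$, and $\varphi\ge2^{-d/2}$ on $D'$. ∎

**Proof of Proposition 3.4.1.** Set
$$F=c_0\varepsilon/4,\qquad H=2Fn^2/d .$$
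For $i\in\mathbb Z^d$, let $D_i=D+2ni$ and $D_i'=D'+2ni$. The cubes $D_i'$ tile $\mathbb Z^d$. For $j\in\mathbb Z$, let $b_{i,j}$ be the least supersolution on $D_i$ for the force $F$, with value $jH$ off $D_i$. Call $(i,j)$ *open* if
$$b_{i,j}\le(j-d)H\quad\text{on }D_i'.$$

By (3.1), $b_{i,j}-jH$ is distributed as a translate of $u+Fq_D$, and $q_D\le2n^2$ by (3.2). When $Z>\varepsilon$, Lemma 3.4.3 gives
$$u+Fq_D\le-4Fn^2+2Fn^2=-dH\quad\text{on }D'.$$
By Lemma 3.4.2, the probability of being open tends to $1$ as $n\to\infty$.

The function $b_{i,j}$ is determined by the obstacles in $D_i\times[\,jH-2Wn^2,\,jH+2Fn^2]$, and takes its values in that interval. So the field of open sites has a finite range of dependence, which does not depend on $n$.

We use two results from percolation. By Liggett, Schonmann and Stacey (1997), a field with a fixed range of dependence and marginals close enough to $1$ dominates independent site percolation of any prescribed density less than $1$. By Dirr, Dondl, Grimmett, Holroyd and Scheutzow (2010), independent site percolation on $\mathbb Z^d\times\mathbb Z$ with density close enough to $1$ almost surely contains, above any given height, the graph of a function which changes by at most $1$ between neighbors.

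Therefore, for $n$ large, there is almost surely such a function $j(\cdot)$, with all the $\bigl(i,j(i)\bigr)$ open and $j(i)H\ge2Wn^2$. Write $b_i=b_{i,j(i)}$ and define
$$v(x)=\min\{\,b_i(x):x\in D_i\,\}.$$
This function is nonnegative.

Fix $x$, and let $i$ attain the minimum. We claim that $v(z)\le b_i(z)$ for every neighbor $z$ of $x$. This is clear if $z\in D_i$. Otherwise $b_i(z)=j(i)H$, and $z$ belongs to some $D'_{i'}$ with $|i'-i|_\infty\le1$. Then $j(i')\le j(i)+d$, and
$$v(z)\le\bigl(j(i')-d\bigr)H\le j(i)H .$$
This proves the claim. Consequently,
$$\Delta v(x)+F\le\Delta b_i(x)+F\le f\bigl(x,v(x)\bigr).$$
So $v$ is a barrier for $F=cJ$. ∎

### 3.5. Concluding the proof

Removing obstacles cannot increase the critical force. Applying Propositions 3.2.1 and 3.4.1 to finite sets of levels, we obtain $F_c(\nu)\ge cJ$ for every $\nu$, whether $J$ is finite or not. Together with Proposition 3.1.1 and (3.4), this proves Theorem 2.3.

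We turn to Theorem 2.2. Note that changing a function by an amount in $[0,1)$ at each site changes its Laplacian by at most $2d$. Let $\nu$ be the distribution of $X$ restricted to $(0,\infty)$. Theorem 2.3 gives
$$F_c(\nu)\asymp F_c(2\nu)\asymp I_d(X).$$
In a medium of point obstacles, let $M(x,j)$ be the largest strength in the cell $\{x\}\times[j,j+1)$, and $0$ if the cell is empty. These variables are independent.

For the intensity $\nu$ and $t\ge0$,
$$\mathrm P\{M>t\}=1-e^{-\mathrm P\{X>t\}}\le\mathrm P\{X>t\}.$$
So we can couple the two media in such a way that $M(x,j)\le f(x,j)$. If $v$ is a barrier for the point obstacles and the force $F$, then $\lfloor v\rfloor$ is a barrier for the lattice medium and $F-2d$. Hence
$$F_c(X)\ge cI_d(X)-2d .$$
As $F_c(X)\ge0$, the lower bound in Theorem 2.2 follows.

For the upper bound, let $t_0$ be the smallest $t\ge0$ with $\mathrm P\{X>t\}\le1/2$. The integrand of $I_d(X)$ equals $1$ between $2$ and $t_0$, so that $t_0\le2+I_d(X)$. For the intensity $2\nu$ and $t\ge t_0$,
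$$\mathrm P\{M>t\}=1-e^{-2\mathrm P\{X>t\}}\ge\mathrm P\{X>t\}.$$
We can therefore arrange that $f(x,j)\le t_0+M(x,j)$.

Given a lattice barrier $v$ for $F$, move each $v(x)$ to the strongest point obstacle in its cell, if there is one. This gives a barrier for the point obstacles and the force $F-t_0-2d$. Thus
$$F_c(X)\le F_c(2\nu)+t_0+2d\le C\bigl(1+I_d(X)\bigr).$$
This completes the proof of Theorem 2.2. ∎

### 3.6. On the assumptions

The sign of $X$ plays a small role. If $X$ is only bounded below, adding a constant to it shifts the forces in (2.1) by that constant, so the criterion for infinite pinning is unchanged. For a general real $X$, the upper bound applies to $X_+$. We make no claim about the lower bound when the negative part is unbounded.

Integer heights are not essential either. Suppose that $f(x,y)\ge0$ is defined for real $y$, as in the lattice differential equation, and that its suprema over the cells $\{x\}\times[j,j+1)$ are independent copies of $X$. The rounding of section 3.5 shows that the threshold for the existence of a nonnegative stationary supersolution is within $2d+1$ of $F_c(X)$. So Theorem 2.2 holds for that model too.

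What the proof does require is the invariance (3.1) under arbitrary shears, which rests on the independence of the columns. It is lost for obstacles of positive width in a continuous space, and our results do not cover that model.

## 4. Proof of Proposition 2.1

Write $\kappa(t)=t\,\mathrm P\{X>t\}$. If $\kappa(t)\ge1$, then $\kappa\ge1/2$ on $[t/2,t]$. Consequently, the finiteness of $I_d(X)$ forces $\kappa(t)<1$ for all large $t$, and so does each of (i), (ii) and (iii). The value of $\psi_d$ beyond $1$ is therefore irrelevant.

This settles the case $d=1$. It also settles $d\ge3$, because $\int_0^\infty\kappa=\mathrm EX^2/2$.

Let $d=2$. Condition (ii) means that $\int_1^\infty\kappa(t)\log t\,dt$ is finite. Distinguishing whether $\kappa(t)$ is at least $t^{-4}$ or not, we have for $t\ge1$
$$\psi_2\bigl(\kappa(t)\bigr)\le\kappa(t)(1+4\log t)+2t^{-2}.$$
So (ii) implies that $I_2(X)$ is finite.

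Conversely, suppose that $I_2(X)$ is finite. Since $\psi_2\ge\psi_3$, the moment $\mathrm EX^2$ is finite, and $\kappa(t)\le\mathrm EX^2/t$. Then $\psi_2\bigl(\kappa(t)\bigr)\ge\frac12\kappa(t)\log t$ for all large $t$, which gives (ii). ∎
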